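\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\def\Z{{\mathbb Z}}
\def\F{{\mathbb F}}
\def\GL{{\mathrm{GL}}}
\def\GaL{{\Gamma\mathrm{L}}}
\def\Mult{{\mathrm{Mult}}}
\def\dev{{\mathrm{dev}}}
\def\tr{{\mathrm{tr}}}
\def\bb{{\mathbf b}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}
\title[Classification of Feng-Xiang difference sets]{Classification of Feng-Xiang difference sets and inequivalence to the Paley difference sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{skew Hadamard difference set, Feng-Xiang difference set, Paley difference set, Hadamard matrix}

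\begin{abstract}
Momihara showed, starting from computer calculations in small fields, that infinitely many Feng-Xiang skew Hadamard difference sets are inequivalent to the Paley difference sets. In this paper, we classify all Feng-Xiang difference sets: two of them are equivalent only if a map $x\mapsto ax^{p^j}$ takes one to the other, and the same holds for their designs and their Hadamard matrices. This is a special case of a theorem on unions of cyclotomic classes whose hypothesis is best possible. By a second method, we show that the skew Hadamard difference sets of Ding-Yuan, Ding-Wang-Xiang and Ding-Pott-Wang in $\F_{3^n}$ are inequivalent to the Paley difference sets for every odd $n\ge 5$.
\end{abstract}
\maketitle

\section{Introduction}
A $k$-subset $D$ of an abelian group $(A,+)$ of order $v$ is a {\it $(v,k,\lambda)$ difference set} if every nonzero element of $A$ is a difference of two elements of $D$ in exactly $\lambda$ ways. It is {\it skew Hadamard} if $D$, $-D$ and $\{0\}$ partition $A$. Difference sets $D\subseteq A$ and $D'\subseteq A'$ are {\it equivalent} if $D'$ is a translate of $\sigma(D)$ for some isomorphism $\sigma\colon A\to A'$.

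Throughout, $p$ is a prime and $q=p^n\equiv 3\pmod 4$ with $n>1$, so that $n$ is odd. The set $P$ of nonzero squares of $\F_q$ is a skew Hadamard difference set, the {\it Paley difference set}. The first abelian examples inequivalent to $P$ are due to Ding and Yuan \cite{DY}. Two more families in characteristic $3$ were found by Ding, Wang and Xiang \cite{DWX} and by Ding, Pott and Wang \cite{DPW}. These papers separate the new sets from $P$ by computer for $n=5,7$ and leave the general case open. Muzychuk \cite{Mu} obtained exponentially many inequivalent examples in elementary abelian groups of cube order.

Another source of examples is cyclotomy. Fix a primitive element $\gamma$ of $\F_q$ and an even divisor $N$ of $q-1$. For $I\subseteq\Z/N\Z$ put
\[
C_i^{(N,q)}=\gamma^i\langle\gamma^N\rangle,\qquad D_I=\bigcup_{i\in I}C_i^{(N,q)}.
\]
The next construction was found by Feng and Xiang when $M$ is a power of a prime $p_1\equiv7\pmod 8$ and $\langle p\rangle$ has index $2$ in $(\Z/M\Z)^\ast$. Chen and Feng extended it as follows.

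\begin{theorem}\label{FX}{\em (\cite[Theorem 3.2]{FX}, \cite[Theorem 1.4]{CF})}
Let $N=2M$ divide $q-1$, and assume that $2$ is congruent to a power of $p$ modulo $M$. If $I\subseteq \Z/N\Z$ contains exactly one element of each residue class modulo $M$, then $D_I$ is a skew Hadamard difference set.
\end{theorem}

We refer to all these sets as {\it Feng-Xiang difference sets}. The strongest inequivalence results for them that we know are those of Momihara \cite[Theorems 7 and 11]{Mo1}. He compared triple intersection numbers modulo a prime in a field and in certain extensions of it. In this way a successful computer calculation in a small field yields infinitely many sets inequivalent to $P$. He asked for a theoretical treatment of the starting sets, and whether the other known constructions are inequivalent to $P$ \cite[Section 4, Problems (1) and (3)]{Mo1}. In the later paper \cite{Mo3}, examples are again distinguished by computer.

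In this paper, we prove the following.
\begin{itemize}
\item Two Feng-Xiang difference sets $D_I$, $D_J$ are equivalent if and only if $J=p^jI+c$ for some integers $j,c$. There is no restriction on $p$, $M$ or the extension degree. Thus exactly two of the $2^M$ sets in Theorem~\ref{FX}, namely $\pm P$, are equivalent to $P$. We also count the classes exactly (Corollary~\ref{count}).
\item The same criterion holds for all skew Hadamard difference sets $D_I$ under an arithmetic condition on $N$ (Theorem~\ref{main}). This condition is necessary (Proposition~\ref{sharp}).
\item For these sets, isomorphism of designs and equivalence of Hadamard matrices are the same as equivalence of difference sets (Theorem~\ref{had}).
\item For $n\ge5$, none of the sets of \cite{DY,DWX,DPW} is equivalent to $P$ (Theorem~\ref{three}). This proves the part of the conjecture in \cite[Section 4]{DWX} that involves $P$.
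\end{itemize}
The case $N=2$ of Theorem~\ref{main} follows from a theorem of Carlitz \cite{Ca}. Xiong and Yip \cite{XY} recently extended that theorem to unions of cyclotomic classes in another direction. They assume that all difference quotients of a map lie in such a union and that $p$ is large compared with $n$ and $N$; we assume neither.

Section~\ref{Sec2} contains preliminaries on linear groups. The classification is carried out in Section~\ref{Sec3}. Section~\ref{Sec4} treats the three families in characteristic $3$, and Section~\ref{Sec5} gives numerical values and the problems that remain.

\section{Preliminaries on linear groups}\label{Sec2}
We call an even divisor $N$ of $q-1$ {\it admissible} if
\begin{equation}\label{adm}
\frac{q-1}{N}\ \nmid\ d\,(p^{n/d}-1)\qquad\text{for every divisor $d>1$ of $n$.}
\end{equation}

\begin{lemma}\label{size}
An even divisor $N$ of $q-1$ is admissible if $N\le\frac23q^{2/3}$. This inequality holds for every $N$ in Theorem~\ref{FX}.
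\end{lemma}
\begin{proof}
Suppose that \eqref{adm} fails for $d$, and put $Q=p^{n/d}$. The odd number $(Q^d-1)/(Q-1)$ divides $dN$, hence $dN/2$. Since $d\ge3$, we have $Q^{d/3-1}\ge3^{d/3-1}\ge d/3$. Therefore $N/2>Q^{d-1}/d\ge q^{2/3}/3$.

Now let $p^j\equiv2\pmod M$ with $0\le j<n$. Then $M$ divides the nonzero integers $p^j-2$ and $2p^{n-j}-1$. One of $j$, $n-j$ is at most $(n-1)/2$, so $M\le2p^{(n-1)/2}$. This is at most $q^{2/3}/3$ when $p^{(n+3)/6}\ge6$, which holds if $p\ge7$ or $n\ge7$. In the remaining cases $q=3^3$ and $q=3^5$, the number $M$ divides $\gcd(2^n-1,q-1)=1$.
\end{proof}

Let $V$ be $\F_q$ regarded as a vector space over $\F_p$. We embed $\F_q$ in $\mathrm{End}(V)$ by multiplication. The normalizer of $\F_q$ in $\GL(V)$ is the group $\GaL_1(q)$ of all maps $x\mapsto ax^{p^j}$ with $a\neq0$.

\begin{lemma}\label{alg}
Let $N$ be admissible and let $\rho$ be conjugate to $\gamma^N$ in $\GL(V)$. Then $\F_p[\rho]$ is a field of order $q$ and is the centralizer of $\rho$ in $\mathrm{End}(V)$. It contains every commutative subalgebra $K\ni1$ of $\mathrm{End}(V)$ with $\rho K\rho^{-1}=K$.
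\end{lemma}
\begin{proof}
By \eqref{adm}, $\gamma^N$ lies in no proper subfield. So $V$ has dimension one over the field $\F_p[\rho]$. This gives the first assertion and shows that $\rho$ is irreducible on $V$.

We show next that $K$ is a field. If $J$ is its radical, then $JV$ is a proper $\rho$-invariant subspace, so $J=0$. Let $\epsilon_1,\ldots,\epsilon_d$ be the primitive idempotents of $K$. By irreducibility, $\rho$ permutes the summands of $V=\bigoplus\epsilon_iV$ transitively. Hence $\epsilon_1V$ has order $p^{n/d}$ and is a vector space over the field $\F_p[\rho^d]$. It follows that $\rho^{d(p^{n/d}-1)}=1$, and \eqref{adm} gives $d=1$.

Now let $d$ be the order of the automorphism of $K$ induced by $\rho$. The algebra $K[\rho^d]$ is commutative and normalized by $\rho$. So it is also a field, of order $p^a$ with $a\mid n$. On this field $\rho$ induces an automorphism of order $d$ that fixes $\rho^d$. Hence $d\mid a$ and $\rho^{d(p^{a/d}-1)}=1$. Again \eqref{adm} gives $d=1$, that is, $K$ centralizes $\rho$.
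\end{proof}

Linear groups containing an element whose order is a primitive prime divisor of $p^n-1$ are classified in \cite{GPPS}. Admissibility does not guarantee such an element, and we prove what we need directly. The passage through the Fitting subgroup is the usual one for solvable linear groups; see \cite{MW}.

\begin{proposition}\label{odd}
Let $N$ be admissible. Every subgroup $G$ of $\GL(V)$ of odd order that contains $\rho=\gamma^N$ lies in $\GaL_1(q)$.
\end{proposition}
\begin{proof}
Applying Lemma~\ref{alg} to linear spans, we obtain:
\begin{equation}\label{ab}
\text{every abelian subgroup of $G$ normalized by $\rho$ lies in $\F_q^\ast$.}
\end{equation}
We claim that the Fitting subgroup $F$ of $G$ is cyclic. Otherwise $F$ has a noncyclic Sylow $\ell$-subgroup $R$. As $\ell$ is odd, $R$ has a normal subgroup isomorphic to $(\Z/\ell\Z)^2$ \cite[Theorem 5.4.10]{Go}, and this lies in the second center $Z_2(R)$. The group $Z_2(R)$ has class at most $2$, so $E=\{x\in Z_2(R)\mid x^\ell=1\}$ is a subgroup. It is noncyclic and normal in $G$. By \eqref{ab}, its center $Z$ is a subgroup of $\F_q^\ast$ of order $\ell$. In particular, $\ell\ne p$ and $E\neq Z$.

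For $x,y\in E$ put $\beta(x,y)=[x,y]^{(\ell+1)/2}\in Z$. This is a nondegenerate alternating pairing on $E/Z$. Baer's addition $x\oplus y=\beta(x,y)^{-1}xy$ makes $E$ a vector space over $\F_\ell$, on which conjugation by $\rho$ is linear. This action is trivial on $Z$. It fixes no nontrivial element $xZ$ of $E/Z$, since the noncyclic abelian group $\langle x,Z\rangle$ would contradict \eqref{ab}. So $Z$ has a $\rho$-invariant complement $W$ in $(E,\oplus)$.

Consider $t=\sum_{x\in W}x\in\mathrm{End}(V)$. For $y\in W$, the rule $xy=\beta(x,y)(x\oplus y)$ gives
\[
ty=\sum_{s\in W}\beta(s,y)\,s=y^{-1}t.
\]
Summing the first equality over $y\in W$, we get $t^2=|W|\in\F_p^\ast$. Since $t$ commutes with $\rho$, it lies in $\F_q$. Since $n$ is odd, it even lies in $\F_p^\ast$. Hence $y=y^{-1}$ for all $y\in W$, a contradiction.

Thus $F$ is cyclic, and $F\le\F_q^\ast$ by \eqref{ab}. Groups of odd order are solvable \cite{FT}, so $F$ contains its centralizer in $G$ \cite[Theorem 6.1.3]{Go}. Therefore $\rho\in F$, and $F$ spans $\F_q$. It follows that $G$ normalizes $\F_q$.
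\end{proof}

\section{Equivalence of unions of cyclotomic classes}\label{Sec3}
For a skew Hadamard difference set $D\subseteq\F_q$, let $\Mult(D)=\{\sigma\in\GL(V)\mid\sigma(D)=D\}$. This group has odd order. Indeed, an involution of $\GL(V)$ sends some $x\ne0$ to $-x$, and exactly one of $x$, $-x$ is in $D$.

\subsection{Equivalence of difference sets}
The following is our main theorem.

\begin{theorem}\label{main}
Let $N$ be admissible, and let $D_I$ and $D_J$ be skew Hadamard difference sets. If $\sigma(D_I)+b=D_J$ with $\sigma\in\GL(V)$ and $b\in\F_q$, then $b=0$ and $\sigma\in\GaL_1(q)$. Consequently, $D_I$ and $D_J$ are equivalent if and only if $J=p^jI+c$ for some integers $j,c$. In particular, $D_I$ is equivalent to $P$ if and only if $D_I=\pm P$.
\end{theorem}
\begin{proof}
We have $N<q-1$, so the elements of each cyclotomic class sum to $0$. Summing over $D_J$ gives $\frac{q-1}{2}b=0$, whence $b=0$.

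The group $\Mult(D_J)$ has odd order and contains $\gamma^N$. By Proposition~\ref{odd}, it normalizes $\F_q$. It also contains $\rho=\sigma\gamma^N\sigma^{-1}$. Lemma~\ref{alg} with $K=\F_q$ now gives
\[
\F_q\subseteq\F_p[\rho]=\sigma\F_q\sigma^{-1}.
\]
Thus $\sigma\in\GaL_1(q)$. The map $x\mapsto\gamma^cx^{p^j}$ takes $D_I$ to $D_{p^jI+c}$, which proves the criterion. For the last assertion, take $J$ to be the set of even residues.
\end{proof}

The hypothesis on $N$ cannot be weakened.

\begin{proposition}\label{sharp}
If the even divisor $N$ of $q-1$ is not admissible, then some $D_I\neq\pm P$ is a skew Hadamard difference set equivalent to $P$.
\end{proposition}
\begin{proof}
Put $\rho=\gamma^N$, an element of odd order. It suffices to find $\sigma\in\GL(V)\setminus\GaL_1(q)$ with $\sigma^{-1}\rho\sigma\in\Mult(P)$. For then $\sigma(P)$ is $\rho$-invariant, and it differs from $\pm P$ by Theorem~\ref{main} for the admissible divisor $2$.

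If $\rho$ lies in a proper subfield $K$, let $\sigma$ be a $K$-linear involution other than $-1$. This works because $-1$ is the only involution of $\GaL_1(q)$.

Otherwise, choose $d$ for which \eqref{adm} fails, and put $K=\F_{p^{n/d}}$. Then $b=\rho^d\in K$, and $X^d-b$ is the minimal polynomial of $\rho$ over $K$. Choose $a\in\F_q^\ast$ of odd order whose norm to $K$ is $b$. The $K$-linear map $\rho'\colon x\mapsto ax^{|K|}$ lies in $\Mult(P)$ and satisfies the same irreducible polynomial $X^d-b$. Hence $\rho'=\sigma^{-1}\rho\sigma$ for some $\sigma\in\GL(V)$. As $\rho'\notin\F_q$, we have $\sigma\notin\GaL_1(q)$.
\end{proof}

\subsection{Designs and Hadamard matrices}
Let $E$ be a $(q,\frac{q-1}2,\frac{q-3}4)$ difference set in an abelian group $A$. Its design $\dev(E)$ has point set $A$ and blocks $E+y$, $y\in A$. Its Hadamard matrix $H(E)$ is indexed by $A\cup\{\infty\}$. The row and the column $\infty$ consist of ones, and the entry at $(x,y)\in A^2$ is $1$ if $x\in E+y$ and $-1$ otherwise. Hadamard matrices are {\it equivalent} if they differ by signed permutations of rows and columns.

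The next proof uses Sylow's theorem in the way that is customary for Cayley objects; see \cite{Ba}.

\begin{theorem}\label{had}
Let $N$ be admissible and let $D=D_I$ be a skew Hadamard difference set. For any difference set $E$ with the same parameters in any abelian group $A$, the following are equivalent:
\begin{itemize}
\item[(i)] $D$ and $E$ are equivalent;
\item[(ii)] $\dev(D)$ and $\dev(E)$ are isomorphic;
\item[(iii)] $H(D)$ and $H(E)$ are equivalent.
\end{itemize}
\end{theorem}
\begin{proof}
Clearly (i) implies (ii), and (ii) implies (iii).

Assume (iii). The automorphism group of each matrix consists of the pairs of signed permutations that preserve it. In each of these two groups, choose a Sylow $p$-subgroup containing the translations. As $q+1\equiv1\pmod p$, this subgroup fixes some row and some column up to sign. The translations move all the others, so the only fixed row and column are those labeled $\infty$. After composing the given equivalence with an automorphism, we may assume that it carries one chosen Sylow subgroup onto the other. It then matches the rows $\infty$ and the columns $\infty$. These consist of ones, so all signs in the equivalence are equal and can be dropped. This gives (ii).

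Assume (ii). Let $T$ be the group of translations of $\F_q$. We first show that $T$ is the only abelian subgroup $B$ of order $q$ in $T\rtimes\GaL_1(q)$. The image of $B$ in $\GaL_1(q)$ is a $p$-group, so it embeds in $\mathrm{Aut}(\F_q)$. Let $d$ be its order. The translations in $B$ are by vectors fixed by this image, and the quotient of two such nonzero vectors lies in $\F_{q^{1/d}}$. Thus $q\le dq^{1/d}$, which forces $d=1$ and $B=T$.

Let $G$ be the automorphism group of $\dev(D)$, acting on points. An element of $N_G(T)$ is an affine map taking $D$ to a translate of $D$. So $N_G(T)\le T\rtimes\GaL_1(q)$ by Theorem~\ref{main}. Let $S\ge T$ be a Sylow $p$-subgroup of $G$, and put $S_0=N_S(T)$. Since $T$ is the only abelian subgroup of order $q$ in $S_0$, we have $N_S(S_0)=S_0$, and hence $S_0=S$. By Sylow's theorem, every abelian subgroup of order $q$ in $G$ is conjugate to $T$.

We can therefore choose an isomorphism from $\dev(E)$ to $\dev(D)$ that conjugates the translations of $A$ onto $T$. Such a map is a group isomorphism followed by a translation, and it takes $E$ to a translate of $D$. This gives (i).
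\end{proof}

\begin{corollary}\label{count}
In the setting of Theorem~\ref{FX}, each of the three equivalences in Theorem~\ref{had} holds between $D_I$ and $D_J$ if and only if $J=p^jI+c$ for some $j,c$. Let $f$ be the order of $p$ modulo $M$, and let $\Gamma$ be the group of permutations $x\mapsto p^jx+c$ of $\Z/M\Z$. Then the number of classes is
\[
\nu=\frac1{2Mf}\sum_{\tau\in\Gamma}2^{\mathrm{cyc}(\tau)}\ \ge\ \frac{2^{M-1}}{Mf},
\]
where $\mathrm{cyc}(\tau)$ is the number of cycles of $\tau$. If $M$ is prime, then
\begin{equation}\label{nu}
\nu=\frac1{2Mf}\Bigl(2^M+2(M-1)+M\sum_{1<d\mid f}\phi(d)\,2^{1+(M-1)/d}\Bigr).
\end{equation}
\end{corollary}
\begin{proof}
The first assertion follows from Lemma~\ref{size} and Theorems~\ref{main} and~\ref{had}. Under the isomorphism $\Z/N\Z\cong\Z/M\Z\times\Z/2\Z$, the index sets are the graphs of the functions $\Z/M\Z\to\Z/2\Z$. We must count the orbits of $\Gamma\times\Z/2\Z$ on them. The element $(\tau,0)$ fixes $2^{\mathrm{cyc}(\tau)}$ functions. The element $(\tau,1)$ fixes none, because $|\Gamma|=Mf$ is odd. Burnside's lemma gives $\nu$. For prime $M$, the group $\Gamma$ consists of the identity, $M-1$ cycles of length $M$, and, for each divisor $d>1$ of $f$, exactly $M\phi(d)$ elements with $1+(M-1)/d$ cycles.
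\end{proof}

\begin{remark}
If $N$ divides $q-1$ and $t\ge3$ is odd, then $N$ is admissible for $\F_{q^t}$ by Lemma~\ref{size}. So Theorems~\ref{main} and~\ref{had} apply to every skew Hadamard difference set obtained by lifting an index set to a proper extension field. They also apply to the sets of \cite{FMX,Mo2,Mo3} whenever \eqref{adm} holds.
\end{remark}

\begin{example}
Let $M=7$, so that $f=3$. By \eqref{nu}, there are $\nu=252/42=6$ classes for every $q$ allowed in Theorem~\ref{FX}. If $I$ is described by the residues modulo $7$ of its odd elements, the classes are represented by
\[
\emptyset,\quad\{1\},\quad\{1,3\},\quad\{1,3,5\},\quad\{1,2,4\},\quad\{3,5,6\}.
\]
The first is $P$, and the next four appear in \cite[Table 1]{Mo1}. The last two correspond to $I=\{0,1,6,9,10,11,12\}$ and $-I$. They are inequivalent, although the sets of triple intersection numbers computed for them in \cite[Example 10]{Mo1} coincide.
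\end{example}

\section{Power sums in characteristic three}\label{Sec4}
In this section, $q=3^n$ and $\alpha=3^{(n+1)/2}$. For $u\in\F_q^\ast$, consider
\begin{align}
g(x)&=x^5-ux^3-u^2x,\label{g5}\\
g(x)&=x^7-ux^5-u^2x^3-u^3x\qquad(3\nmid n),\label{g7}\\
g(x)&=x^{2\alpha+3}+(ux)^\alpha-u^2x.\label{gR}
\end{align}
Each $g$ permutes $\F_q$, and $g(P)$ is a skew Hadamard difference set, by \cite{DY}, \cite{DPW} and \cite{DWX}, respectively.

\begin{theorem}\label{three}
Let $n\ge5$ be odd and let $g$ be one of \eqref{g5}--\eqref{gR}. Then $g(P)$ is inequivalent to $P$. Moreover, $\dev(g(P))$ is not isomorphic to $\dev(P)$, and $H(g(P))$ is inequivalent to $H(P)$.
\end{theorem}

By Theorem~\ref{had} with $N=2$, only the first assertion needs proof. We take two facts from \cite[Section 4]{DWX} and \cite[Section 3.2]{DPW}: up to equivalence $u=\pm1$, and the assertion holds for $n=5,7$ (by computer). From now on, $u=\pm1$ and $n\ge9$.

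Let $\eta(x)=x^{(q-1)/2}$. Fix a generator $\theta$ of $\mathrm{Aut}(\F_q)$, and write $x_j=\theta^j(x)$ for $j\in\Z/n\Z$. The {\it weight} of a word $k=k_1\cdots k_n$ is $\sum k_j$, and $k+\delta_i$ is the word obtained by increasing $k_i$ by one. Put
\[
S(k)=-\sum_{x\in\F_q}\eta(x)\prod_j g(x)_j^{k_j}\in\F_q,\qquad
Q_k(c)=\sum_{i,j}c_ic_j\,S(k+\delta_i+\delta_j).
\]
In $Q_k$, we omit the terms whose word has a letter greater than $2$.

\begin{proposition}\label{test}
If $g(P)$ is equivalent to $P$, then the quadratic forms $Q_k$, where $k\in\{0,1,2\}^n$ has weight $n-2$, have a common zero $c\in\F_q^n\setminus\{0\}$.
\end{proposition}
\begin{proof}
Since $g(0)=0$ and $\deg g<(q-1)/2$, the elements of $g(P)$ sum to $0$, as do those of $P$. So $L(g(P))=P$ for some bijection $L(y)=\sum c_jy_j$. Put $t=L(g(x))$. As $g$ is odd, $\eta(x)=\eta(t)=\prod t_j$. Each $g(x)_j$ is a linear form in $t_1,\ldots,t_n$.

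A monomial in the $t_j$ with all exponents at most $2$ has nonzero sum over $t\in\F_q$ only if it is $\prod t_j^2$. The cube of a linear form in the $t_j$ equals, as a function, another linear form. Hence every polynomial of degree less than $2n$ sums to $0$. So does every polynomial of degree $2n$ that is divisible by the cube of a linear form. This shows that the terms omitted from $Q_k$ vanish, and then that
\[
Q_k(c)=-\sum_{t\in\F_q}t^2\prod_jt_j\prod_jg(x)_j^{k_j}=0,
\]
because the summand is divisible by $t^3$.
\end{proof}

We evaluate $S(k)$ by transfer matrices. A {\it model} for $g$ is a space $U=U_0\oplus U_1\oplus U_2$ over $\F_q$ with operators $A_0,A_1,A_2$, acting on the right, such that $U_iA_a\subseteq U_{i+a-1}$ and
\[
S(k)=\tr(A_k)\qquad\text{for all $k\in\{0,1,2\}^n$ of weight $n$.}
\]
Here $A_k=A_{k_1}A_{k_2}\cdots$, and we put $U_i=0$ for $i\notin\{0,1,2\}$ and $A_a=0$ for $a>2$. For a word $v$ of length $\ell$ and weight $\ell-4$, let
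\[
B_v=\sum_{1\le i,j\le\ell}c_ic_jA_{v+\delta_i+\delta_j}.
\]
This operator maps $U_2$ to $U_0$ and annihilates $U_0\oplus U_1$. The operators $A_v$ and $A_{v+\delta_i}$ lower the grading by at least $3$, so they vanish. Hence, for every word $w$ of length $n-\ell$ and weight $n-\ell+2$,
\begin{equation}\label{local}
Q_{vw}(c)=\tr(B_vA_w).
\end{equation}

In the rest of this section, $c$ is a common zero of the $Q_k$, and we prove that $c=0$. Since $S(k)$ is invariant under cyclic shifts, every equation that we derive for $c$ remains valid when its indices are shifted. We write $1^i$ for a string of $i$ ones.

The models come from the method of carries of \cite{HX}, which is also used in \cite{DWX}. For integers $e_j\ge0$, the sum $-\sum_x\eta(x)\prod_jx^{e_j3^j}$ is $1$ if $\sum(e_j-1)3^j\equiv0\pmod{q-1}$, and it is $0$ otherwise. The congruence holds exactly when the system
\begin{equation}\label{carry}
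e_j-1=3\kappa_{j+1}-\kappa_j\qquad(j\in\Z/n\Z)
\end{equation}
has an integer solution. Its only rational solution is $\kappa_j=\sum_{i=0}^{n-1}(e_{j+i}-1)3^i/(q-1)$. So an integer solution is unique and satisfies $0\le\kappa_j\le(\max_i e_i-1)/2$.

\subsection{The Dickson polynomials of orders $5$ and $7$}
Take $\theta(x)=x^3$. Let $\widetilde A_a$ be the matrix whose $(\kappa,\kappa')$ entry, for $0\le\kappa,\kappa'<\deg g$, is the coefficient of $x^{3\kappa'-\kappa+1}$ in $g(x)^a$. By \eqref{carry}, $S(k)=\tr(\widetilde A_k)$.

Denote the standard basis by $\bb_\kappa$. Give $\bb_0,\bb_2$ level $0$, give $\bb_1,\bb_3,\bb_5$ level $1$, and give $\bb_4,\bb_6$ level $2$. Since $g$ is odd and has degree at most $7$, no nonzero entry of $\widetilde A_a$ raises the level by more than $a-1$. If $k$ has weight $n$, only the entries that change the level by exactly $a-1$ can therefore contribute to the trace. Keeping these entries, we obtain a model.

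\medskip\noindent{\it Order $5$.} Here $g^2=x^{10}+ux^8-x^6-ux^4+x^2$, and the images of the basis vectors are
\[
\begin{array}{c|cc|cc|c}
&\bb_0&\bb_2&\bb_1&\bb_3&\bb_4\\\hline
A_0&0&0&\bb_0&0&\bb_1\\
A_1&-\bb_0&\bb_2&-u\bb_1&-\bb_1&0\\
A_2&-u\bb_1+\bb_3&\bb_1+u\bb_3&0&\bb_4&0
\end{array}
\]
For $w=1^i22$ we have $\bb_0A_w=\pm\bb_4$. With $d_j=c_j+uc_{j-1}$, the table gives
\begin{align*}
\bb_4B_{0000}&=-(uc_3^2+c_2c_3+uc_2c_4+c_3c_4)\bb_0=-d_3d_4\,\bb_0,\\
\bb_4B_{00100}&=(uc_4^2+uc_2c_4+c_2c_5-uc_3c_5+c_4c_5)\bb_0=(d_4d_5+ud_3d_5+c_3c_4)\bb_0.
\end{align*}
By \eqref{local}, for all $j$,
\[
d_jd_{j+1}=0,\qquad d_jd_{j+2}=-uc_jc_{j+1}.
\]
Suppose that $c_1c_2\ne0$. Then $d_1d_3\neq0$, so $d_2=0$, and hence $c_0=c_3=0$. This gives $d_1d_3=uc_1c_2$, contrary to $d_1d_3=-uc_1c_2$. Thus $c_jc_{j+1}=0$ for all $j$. If some $c_j\ne0$, then $d_jd_{j+1}=uc_j^2\ne0$, which is impossible. Hence $c=0$.

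\medskip\noindent{\it Order $7$.} Now $n\ge11$ and $g^2=x^{14}+ux^{12}-x^{10}-ux^4+x^2$. The model is
\[
\begin{array}{c|cc|ccc|cc}
&\bb_0&\bb_2&\bb_1&\bb_3&\bb_5&\bb_4&\bb_6\\\hline
A_0&0&0&\bb_0&0&0&\bb_1&0\\
A_1&-u\bb_0+\bb_2&-u\bb_2&-\bb_1&-u\bb_1+\bb_3&-u\bb_3&0&\bb_4\\
A_2&-u\bb_1-\bb_3&\bb_1+\bb_5&u\bb_4&-\bb_4&\bb_6&0&0
\end{array}
\]
Define linear forms $\omega_i$ on $U_0$ by $\omega_i(\bb_0)=-u(1+i)$ and $\omega_i(\bb_2)=1$. We have $\bb_0A_1^j=(-u)^j(\bb_0-uj\bb_2)$, $\bb_0A_{22}=0$ and $\bb_2A_{22}=u\bb_4+\bb_6$. So, for $w=1^i\,20\,1^j\,22$ and $\bb\in U_0$,
\[
\bb A_w=(-u)^{i+j+1}j\,\omega_i(\bb)\,(u\bb_4+\bb_6).
\]
Appending the letter $1$ to $w$ replaces $u\bb_4+\bb_6$ by $\bb_4$. These two kinds of words have length $n-4$ when $i+j=n-8$ and $i+j=n-9$, respectively. In both cases $i+j\ge2$, so two of the values $i=0,1,2$ give $j\not\equiv0\pmod 3$. The forms $\omega_0,\omega_1,\omega_2$ are pairwise independent. Hence the operators obtained span $\mathrm{Hom}(U_0,U_2)$, and \eqref{local} gives $B_{0000}=0$. From the table,
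\begin{align*}
\bb_6B_{0000}&=c_1(c_3+uc_4)\bb_0-c_1c_4\bb_2,\\
\bb_4B_{0000}&=(uc_2^2-uc_3^2-c_2c_3-uc_2c_4-c_3c_4)\bb_0+c_4(c_2-uc_3)\bb_2.
\end{align*}
The first line gives $c_jc_{j+3}=c_jc_{j+2}=0$ for all $j$. The second then gives $c_jc_{j+1}=0$ and $c_j^2=c_{j+1}^2$. Hence $c=0$.

\subsection{The Ree-Tits polynomials}
Let $g$ be as in \eqref{gR} and take $\theta(x)=x^\alpha$, so that $x_{j+2}=x_j^3$. With $y_j=x_j^2x_{j+1}$, we have
\[
g(x)_{j-1}=y_j+ux_j-x_{j-1}.
\]
Consider the labeled digraph with vertices $O,X,Y,Z$ and arcs
\begin{gather*}
O\xrightarrow{\ x\ }O,\qquad O\xrightarrow{\ y^2\ }Y,\qquad O\xrightarrow{\ yx^2\ }Z,\qquad X\xrightarrow{\ 1\ }O,\\
X\xrightarrow{\ yx\ }Z,\qquad Y\xrightarrow{\ y\ }Y,\qquad Y\xrightarrow{\ x^2\ }Z,\qquad Z\xrightarrow{\ 1\ }X.
\end{gather*}
The next lemma determines the cases of equality in the digit sum inequality proved in the appendix of \cite{DWX}.

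\begin{lemma}\label{walk}
Let $0\le r_j\le2$, $s_j\ge0$ and $\sum(r_j+s_j)=n$. Then $-\sum_x\eta(x)\prod_jy_j^{r_j}x_j^{s_j}$ is the number of closed walks of length $n$ whose $j$th arc has label $y^{r_j}x^{s_j}$ for every $j$.
\end{lemma}
\begin{proof}
The exponent of $x_j$ is $2r_j+r_{j-1}+s_j$. By \eqref{carry}, read in steps of two, the sum is the number of solutions in integers $\kappa_j\ge0$ of
\begin{equation}\label{sj}
s_j=1+3\kappa_j-2r_j-\lambda_j,\qquad\text{where }\lambda_j=r_{j-1}+\kappa_{j-2}.
\end{equation}
Take a solution. Summing over $j$ gives $\sum(r_j-\kappa_j)=0$. Put $\pi_j=1$ if $\lambda_j\ge2$ and $\kappa_{j-1}\ge1$, and put $\pi_j=0$ otherwise. We claim that
\begin{equation}\label{pot}
r_j-\kappa_j\le\pi_{j+1}-\pi_j.
\end{equation}
If $r_j>\kappa_j$, then $s_j\ge0$ forces $(r_j,\kappa_j,\lambda_j)=(2,1,0)$, so $\pi_j=0$ and $\pi_{j+1}=1$. If $r_j=\kappa_j$ and $\pi_j=1$, then $s_j\ge0$ forces $\kappa_j\ge1$, so $\pi_{j+1}=1$. The other cases are trivial. Both sides of \eqref{pot} sum to $0$, so equality holds for every $j$.

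Suppose that $\kappa_j\ge2$. Equality in \eqref{pot} gives $r_j\ge1$, and $\pi_j=1$ if $r_j=1$. Thus $\lambda_{j+1}\ge2$ and $\pi_{j+1}=1$ in any case. It follows that $r_j=\kappa_j=2$ and $\pi_j=1$, so $\lambda_{j+1}\ge3$. Now $s_{j+1}\ge0$ gives $\kappa_{j+1}\ge1$. Hence $\pi_{j+2}=1$ and $r_{j+1}=\kappa_{j+1}$, and $s_{j+1}\ge0$ even gives $\kappa_{j+1}\ge2$. By induction all $r_j$ equal $2$, which contradicts $\sum(r_j+s_j)=n$.

So all $\kappa_j$ are $0$ or $1$. Call $(\lambda_j,\kappa_{j-1})$ the $j$th state, and write $O=(0,0)$, $X=(1,0)$, $Y=(2,1)$, $Z=(1,1)$. The next state is $(r_j+\kappa_{j-1},\kappa_j)$. There are four possibilities for $(r_j,\kappa_j)$.
\begin{itemize}
\item $(0,0)$: the next state is $O$ or $X$.
\item $(1,1)$: the next state is $Z$ or $Y$.
\item $(0,1)$: here $\pi_j=1$, so the next state is $Z$.
\item $(2,1)$: here $\lambda_j=0$. The only state with first entry $0$ that any of the four cases produces is $O$. So the $j$th state is $O$, and the next is $Y$.
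\end{itemize}
Thus only the four named states occur, and $\pi_j=1$ exactly at $Y$. Equality in \eqref{pot} leaves the eight arcs above, and \eqref{sj} gives their labels. Conversely, the second entries of the states along a closed walk solve \eqref{sj}.
\end{proof}

Expand $\prod_j(y_j+ux_j-x_{j-1})^{k_j}$, and attach to the $j$th state the exponent $h$ of $x_{j-1}$ taken from the $j$th factor. By Lemma~\ref{walk}, $S(k)=\tr(\widetilde A_k)$ for $k\in\{0,1,2\}^n$ of weight $n$, where $\widetilde A_a$ is defined as follows. For an arc $\Sigma\to\Sigma'$ with label $y^rx^s$, the $(\Sigma_h,\Sigma'_{h'})$ entry is the coefficient of $z^hy^rx^{s-h'}$ in $(y+ux-z)^a$. Since $h'\le s$, seven symbols suffice:
\[
\begin{array}{c|ccccccc}
&O_0&O_1&X_0&Y_0&Z_0&Z_1&Z_2\\\hline
\widetilde A_0&O_1&0&O_0&Z_2&X_0&0&0\\
\widetilde A_1&uO_0+Z_2&-O_1&Z_1&Y_0+uZ_1&0&-X_0&0\\
\widetilde A_2&Y_0-uZ_1&uO_0+Z_2&-uZ_0&Z_0&0&0&X_0
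\end{array}
\]
The vectors $\bb_0=O_1$, $\bb_1=uO_0+Z_2$ and $\bb_2=X_0+uY_0-Z_1$ span an invariant subspace $U$, on which the action is
\[
\begin{array}{c|ccc}
&\bb_0&\bb_1&\bb_2\\\hline
A_0&0&u\bb_0&u\bb_1\\
A_1&-\bb_0&u\bb_1&\bb_2\\
A_2&\bb_1&\bb_2&0
\end{array}
\]
The quotient by $U$ is $\langle X_0\rangle\oplus\langle O_0,Z_0,Z_1\rangle$, and each $\widetilde A_a$ maps each of these two summands into the other. As $n$ is odd, the quotient contributes nothing to the trace. Hence $U$, with $U_i=\langle\bb_i\rangle$, is a model.

We have $\bb_0A_{1^i22}=\pm\bb_2$ and $n\ge9$. So \eqref{local} gives $B_v=0$ for every $v$ of length $\ell\le6$ and weight $\ell-4$. For the words $v$ of length $4$ and weight $2$, the coefficient of $\bb_0$ in $\bb_2A_v$ is
\begin{equation}\label{four}
\begin{array}{cccccccccc}
1100&1010&1001&0110&0101&0011&0200&0020&2000&0002\\\hline
1&u&-1&1&-u&1&u&u&0&0
\end{array}
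\end{equation}

Let $v$ have length $4$ and weight $1$. We sort the terms of $\bb_2(B_{01v}-uB_{10v})$ by the number of increments that fall on the first two letters. Those with none cancel, since $\bb_2(A_{01}-uA_{10})=0$. Those with two vanish by the grading. For those with one, we use
\[
\bb_2\bigl(c_1A_{11}+c_2A_{02}-uc_1A_{20}-uc_2A_{11}\bigr)=c_1\bb_2.
\]
It follows that $c_1\sum_{i=1}^4c_{i+2}\,\bb_2A_{v+\delta_i}=0$. By \eqref{four}, the four choices of $v$ show that $c_1$ annihilates each of
\[
c_4+uc_5-c_6,\qquad c_3+uc_4+c_5-uc_6,\qquad uc_3+c_4+uc_5+c_6,\qquad -c_3-uc_4+c_5.
\]
These linear forms are independent. Hence $c_jc_{j+2}=c_jc_{j+3}=0$ for all $j$. The equation $B_{0000}=0$ now reads
\begin{equation}\label{last}
u(c_j^2+c_{j+1}^2)=c_{j-1}c_j+c_jc_{j+1}+c_{j+1}c_{j+2}.
\end{equation}
Suppose that $c\ne0$. Since $c$ also has a zero entry, we may shift the indices so that $c_1=0$ and $c_2\neq0$. Then $c_4=0$. Equation \eqref{last} with $j=1$ gives $c_3=uc_2$, and with $j=2$ it gives $2uc_2^2=uc_2^2$. This is impossible, so $c=0$.

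By Proposition~\ref{test}, the proof of Theorem~\ref{three} is complete.\qed

\section{Concluding remarks}\label{Sec5}
We have classified the Feng-Xiang difference sets together with their designs and Hadamard matrices. This settles Problem (1) of \cite{Mo1}. Problem (3) of that paper is settled for the sets of \cite{DY,DWX,DPW} and for all unions of cyclotomic classes of admissible order. Table~\ref{Tab1} lists some values of \eqref{nu}. Each value holds over $\F_{p^{fs}}$ for every odd $s\geq1$.

\begin{table}[ht]
\caption{Numbers of inequivalent Feng-Xiang difference sets}\label{Tab1}
\[
\begin{array}{|c||c|c|c|c|}\hline
(p,f,N)&(11,3,14)&(3,11,46)&(7,15,62)&(47,5,62)\\\hline
\nu&6&16582&2309278&6927418\\\hline
\end{array}
\]
\end{table}

The following questions are not answered here.
\begin{enumerate}
\item[(1)] Are the sets of Theorem~\ref{three} with $u=\pm1$ inequivalent to one another for all $n\ge9$? For \eqref{g5} and \eqref{gR}, this is the remaining part of the conjecture in \cite{DWX}.
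\item[(2)] Which of the sets constructed in \cite{CF} from Arasu-Dillon-Player difference sets are equivalent to $P$? Their construction does not present them as unions of classes of admissible order.
\end{enumerate}

\begin{thebibliography}{99}
\bibitem{Ba} L. Babai, Isomorphism problem for a class of point-symmetric structures, {\it Acta Math. Acad. Sci. Hungar.} {\bf 29} (1977), 329--336.
\bibitem{Ca} L. Carlitz, A theorem on permutations in a finite field, {\it Proc. Amer. Math. Soc.} {\bf 11} (1960), 456--459.
\bibitem{CF} Y. Q. Chen, T. Feng, Paley type sets from cyclotomic classes and Arasu-Dillon-Player difference sets, {\it Des. Codes Cryptogr.} {\bf 74} (2015), 581--600.
\bibitem{DPW} C. Ding, A. Pott, Q. Wang, Skew Hadamard difference sets from Dickson polynomials of order 7, arXiv:1305.1831.
\bibitem{DWX} C. Ding, Z. Wang, Q. Xiang, Skew Hadamard difference sets from the Ree-Tits slice symplectic spreads in $\mathrm{PG}(3,3^{2h+1})$, {\it J. Combin. Theory Ser. A} {\bf 114} (2007), 867--887.
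\bibitem{DY} C. Ding, J. Yuan, A family of skew Hadamard difference sets, {\it J. Combin. Theory Ser. A} {\bf 113} (2006), 1526--1535.
\bibitem{FT} W. Feit, J. G. Thompson, Solvability of groups of odd order, {\it Pacific J. Math.} {\bf 13} (1963), 775--1029.
\bibitem{FMX} T. Feng, K. Momihara, Q. Xiang, Constructions of strongly regular Cayley graphs and skew Hadamard difference sets from cyclotomic classes, arXiv:1201.0701.
\bibitem{FX} T. Feng, Q. Xiang, Cyclotomic constructions of skew Hadamard difference sets, {\it J. Combin. Theory Ser. A} {\bf 119} (2012), 245--256.
\bibitem{Go} D. Gorenstein, {\it Finite Groups}, 2nd ed., Chelsea, New York, 1980.
\bibitem{GPPS} R. Guralnick, T. Penttila, C. E. Praeger, J. Saxl, Linear groups with orders having certain large prime divisors, {\it Proc. London Math. Soc.} {\bf 78} (1999), 167--214.
\bibitem{HX} H. D. L. Hollmann, Q. Xiang, A proof of the Welch and Niho conjectures on cross-correlations of binary $m$-sequences, {\it Finite Fields Appl.} {\bf 7} (2001), 253--286.
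\bibitem{MW} O. Manz, T. R. Wolf, {\it Representations of Solvable Groups}, Cambridge University Press, 1993.
\bibitem{Mo1} K. Momihara, Inequivalence of skew Hadamard difference sets and triple intersection numbers modulo a prime, {\it Electron. J. Combin.} {\bf 20}(4) (2013), P35. Numbering as in arXiv:1308.1161.
\bibitem{Mo2} K. Momihara, Skew Hadamard difference sets from cyclotomic strongly regular graphs, arXiv:1207.2197.
\bibitem{Mo3} K. Momihara, Pure Gauss sums and skew Hadamard difference sets, arXiv:2011.14523.
\bibitem{Mu} M. Muzychuk, On skew Hadamard difference sets, arXiv:1012.2089.
\bibitem{XY} M. Xiong, C. H. Yip, Extensions of the Carlitz-McConnel and Blokhuis-Sziklai theorems for unions of cyclotomic classes, arXiv:2604.04126.
\end{thebibliography}
\end{document}
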